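\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem \ref{mainTheorem}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{{\mathbb{C}^\ast}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Mxi}{\mathfrak{M}^\xi}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tR}{\mathfrak{t}_{\mathbb{R}}}
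\newcommand{\git}{/\!/}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\JK}{\mathrm{JK}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Ell}{\mathrm{Ell}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of a residue formula for critical loci]{A short proof of the residue formula for virtual invariants of critical loci.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ontani's formula, which expresses the invariants DT, $\chi_y$ and Ell of a critical locus in a GIT quotient of a linear space as sums of Jeffrey-Kirwan residues. Each residue is identified with an ordinary integral over a piece of the fixed locus, and one computation covers all three invariants.

No localization theorem of Jeffrey-Kirwan type is assumed. In particular, we obtain the flag formula of Szenes and Vergne from the degree of a piecewise linear map.
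\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Physicists compute elliptic genera and Witten indices of gauge theories by adding up Jeffrey-Kirwan residues of an explicit meromorphic function \cite{BEHT2, CS, BMP}. In \cite{Ontani}, Ontani turned this prescription into a theorem of enumerative geometry. Its input consists of
\begin{enumerate}
\item a smooth orbifold $\cA = V\git G$, the quotient of a linear space by a reductive group,
\item a linear $\Cs$-action on $V$, commuting with $G$, whose fixed locus on $\cA$ is proper,
\item a function $\varphi$ on $\cA$, homogeneous of degree $d \neq 0$.
\end{enumerate}
The weights of $V$ determine a finite set $\Mxi$ of points of a Cartan subalgebra, together with three meromorphic functions, written out in (\ref{functions}). Under the hypotheses recalled in section \ref{statement}, the result reads as follows.

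\begin{introtheorem}[Ontani]
The virtual invariants of $X = \mathrm{Crit}(\varphi)$ are
\begin{align*}
\DT &= \frac{1}{|W|} \sum_{P \in \Mxi} \JK_{sP}^{\cW_P}(Z_s, \tilde\xi) \qquad \text{for all } s \in \Cs,\\
\chi_{e^{2\pi i \hbar}} &= \frac{1}{|W|} \sum_{P \in \Mxi} \JK_{P}^{\cW_P}(Z_\hbar, \tilde\xi),\\
\Ell(e^{2\pi i \tau}, e^{2\pi i \hbar}) &= \frac{1}{|W|} \sum_{P \in \Mxi} \JK_{P}^{\cW_P}(Z_{\tau,\hbar}, \tilde\xi).
\end{align*}
\end{introtheorem}

The proof in \cite{Ontani} moves the problem to the quotient $V\git T$ by a maximal torus. It requires an equivariant extension of Martin's formula \cite{Martin}, a second localization on an intermediate quotient, a classification of toric fixed loci, a comparison of two descent maps and a reduction to integral points $P$. The residues then enter through the theorems of Brion-Vergne \cite{BV} and Szenes-Vergne \cite{SV}, which are quoted. The thesis \cite{Thesis} treats such formulae as applications of a general equivariant form of the theorem of Jeffrey and Kirwan \cite{JK}, building on work of Lerman, Guillemin and Kalkman. Another equivariant theorem for noncompact quotients is due to Szil\'agyi \cite{Szilagyi}.

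Here we stay on $\cA^\Cs$, where the invariants are defined. This locus is a disjoint union of quotients $V_P\git G_P$ of linear spaces, one for each Weyl orbit in $\Mxi$. On each piece the circle action only translates the Chern roots by $sP$, so a nonequivariant integration formula is all we need. This removes the five steps listed above. We also prove that integration formula instead of quoting it. The key observation is that, on a simple fraction, the sum over flags defining the residue counts with signs the preimages of $\tilde\xi$ under a piecewise linear map, and that this map is homotopic to the identity.

Besides textbook topology and Lie theory, the proof uses the Hilbert-Mumford criterion, the Kempf-Ness theorem, the formula for the virtual class of a zero locus and virtual Riemann-Roch. Each is stated where it is needed.

\begin{rem}
Several ingredients come from earlier work. For free actions, the description of the fixed locus is a theorem of Brecan and Franzen \cite{BrecanFranzen}, extending work of Weist on quivers. They use results of Kempf and Luna, while we give a direct argument which allows finite stabilizers. The induction in proposition \ref{abelian} is the partial fraction decomposition of \cite{BV}, and the proof of proposition \ref{nonabelian} is Martin's. Lemma \ref{flagLemma} is in substance \cite[Theorem 2.6]{SV} (see \cite{DP} for a variant with nested sets), but we have not seen the proof by degree elsewhere. Localizing before abelianizing is familiar from quasimap theory, see for instance \cite{OntaniVI}. For complete intersections, the passage from a multiplicative genus to a residue appears in \cite[Appendix A]{BEHT1}.
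\end{rem}

The paper is arranged as follows:
\begin{itemize}
\item section \ref{sectionData} lists the data entering the formula.
\item Section \ref{sectionLinear} describes the fixed locus of $\cA$.
\item Section \ref{sectionJK} proves the integration formula.
\item Section \ref{sectionVir} defines the invariants, then states and proves the theorem.
\item Section \ref{sectionExamples}, which is not used in the proof, shows by two examples how the statement has to be read. It also extends the formula to the case in which properness of $\cA^\Cs$ is the only hypothesis on the circle action.
\end{itemize}

\section*{Notation.}

\noindent\textbf{Quotients.} GIT quotients are regarded as orbifolds, so a point with $m$ automorphisms has degree $1/m$. Cohomology has complex coefficients.

\noindent\textbf{Circle actions.} We write $\fs$ for the weight one representation of $\Cs$, $s$ for its first Chern class and $y = e^s$ for its character. The fixed locus of an action on a smooth orbifold is the zero locus of the generating vector field. It is smooth, and the weights of an equivariant bundle along it are rational. Superscripts $f$ and $m$ denote fixed and moving parts.

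\noindent\textbf{Tori.} If $T$ is a torus with Lie algebra $\ft$, then $\tR$ is the real span of its cocharacters. Determinants in $\tR^\vee$ refer to a basis of the character lattice, and $\cone(S)$ is the nonnegative span of $S$.

\noindent\textbf{Eta and theta functions.} For $q = e^{2\pi i \tau}$ with $|q|<1$ we put $\eta(\tau) = q^{1/24}\prod_{n \geq 1}(1-q^n)$ and
\[
\theta(\tau|z) = 2q^{1/8}\sin(\pi z)\prod_{n\geq 1}(1-q^n)(1-q^ne^{2\pi i z})(1-q^ne^{-2\pi i z}).
\]

\section{The data entering the formula.}\label{sectionData}

As in \cite{Ontani}, we fix the following objects.
\begin{enumerate}
\item A connected reductive group $G$, with maximal torus $T$ of dimension $r$, set of roots $\fR$ and Weyl group $W$.
\item A faithful representation $V = \bigoplus_{i} V_i$ of $G$, where $V_i$ is a line of $T$-weight $\rho_i$. The set of weights is $\cW$.
\item A $\Cs$-action on $V$, commuting with $G$, with weight $R_i \in \mathbb{Z}$ on $V_i$. Its generator is the operator $R = \mathrm{diag}(R_i)$.
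\item A character $\xi$ of $G$ which is \emph{regular}: as a vector of $\tR^\vee$, it lies in no cone generated by fewer than $r$ weights.
\item A \emph{sum-regular perturbation} $\tilde\xi \in \tR^\vee$ of $\xi$. This means that the segment $[\xi, \tilde\xi]$ consists of regular vectors, and that $\tilde\xi$ lies in no cone generated by fewer than $r$ vectors of the form $\sum_{w \in S} w$ with $S \subseteq \cW$.
\item A function $\varphi$ on $\cA := V\git G$ of degree $d \in \mathbb{Z}\setminus\{0\}$ for the $\Cs$-action.
\end{enumerate}
Set $f_i := \rho_i + R_i$. For $P \in \ft$ let
\[
I_P := \{ i : f_i(P) = 0\}, \qquad \cW_P := \{\rho_i : i \in I_P\}, \qquad V_P := \bigoplus_{i \in I_P} V_i = \ker(P+R).
\]
The set of \emph{stable isolated intersections} is
\[
\Mxi := \{P \in \ft : \xi \in \cone(\cW_P)\}.
\]
By Carath\'eodory's theorem, a set of weights whose cone contains a regular vector spans $\ft^\vee$. Hence each $P \in \Mxi$ is the only common zero of the $f_i$ with $i \in I_P$. It follows that $\Mxi$ is a finite set of rational points. It is preserved by $W$.

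\section{Fixed loci in quotients of linear spaces.}\label{sectionLinear}

\subsection{Reminders on GIT.}
Let $H$ be the centralizer in $G$ of a subtorus of $T$, for example $G$ or $T$, and let $U \subseteq V$ be an $H$-submodule. Choose a maximal compact subgroup $K \subset G$ containing the compact torus $T_c \subset T$, and a $K$-invariant Hermitian product on $V$ for which $R$ is self-adjoint. The moment map of $U$ is
\[
\mu_H : U \to \fp_H^\vee, \qquad \mu_H(v)(a) = \langle av, v\rangle, \qquad \text{where } \fp_H := i\,\mathrm{Lie}(K\cap H).
\]
We use two classical results, in the form given in \cite[Sections 2 and 6]{King}.
\begin{itemize}
\item \emph{Hilbert-Mumford.} A vector $v$ is semistable (stable) if and only if $\langle \xi, \lambda\rangle \geq 0$ (respectively $>0$) for all nontrivial $\lambda : \Cs \to H$ such that $\lim_{t \to 0}\lambda(t)v$ exists.
\item \emph{Kempf-Ness.} If all semistable vectors are stable, then the semistable locus is $H \cdot \mu_H^{-1}(\xi)$ and $U\git H = \mu_H^{-1}(\xi)/(K\cap H)$.
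\end{itemize}
Thus $v$ is $T$-semistable exactly when $\xi \in \cone\{\rho_i : v_i \neq 0\}$. By regularity $\xi$ is then interior to this cone, so $v$ is $T$-stable. Since every $\lambda$ can be conjugated into $T$, semistable vectors are stable for every $H$. In particular they have finite stabilizers.

A germ $h$ of a holomorphic function at $0 \in \ft$, invariant under the Weyl group of $H$, defines through its Taylor series a characteristic class on $U\git H$, again written $h$. With this notation, the Chern roots of the bundle induced by an $H$-module are the weights of the module.

\subsection{The fixed locus.}
For $P \in \Mxi$ let $G_P \subseteq G$ be the centralizer of $P$. It preserves $V_P$, its roots are $\fR_P := \{\alpha \in \fR : \alpha(P) = 0\}$, and its Weyl group is the stabilizer $W_P$ of $P$ in $W$. Set $\cA_P := V_P\git G_P$, which may be empty.

\begin{pro}\label{fixedLocus}
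For any choice of representatives of the Weyl orbits in $\Mxi$,
\[
\cA^\Cs = \coprod_{P \in \Mxi/W} \cA_P.
\]
If a $G\times\Cs$-module has weights $(\lambda_j, k_j)$, then the equivariant Chern roots of the induced bundle on $\cA_P$ are $\lambda_j + (\lambda_j(P)+k_j)s$.
\end{pro}

\begin{proof}
Let $S \subseteq V^{G\text{-sst}}$ be the preimage of $\cA^\Cs$, that is, the smooth subvariety on which $Rv \in \fg v$. As stabilizers are finite, the equation
\[
(p(v)+R)v = 0
\]
defines a $G$-equivariant morphism $p : S \to \fg$. Since $R$ is semisimple and commutes with $\fg$, the nilpotent part of $p(v)$ is also that of $p(v)+R$. It therefore kills $v$, so it is zero. After moving $v$ in its orbit we may thus assume $p(v) = P \in \ft$. Then $v$ is a $T$-semistable vector of $V_P$, so $P \in \Mxi$.

This shows that $p$ takes values in the disjoint union of the closed adjoint orbits $G\cdot P \simeq G/G_P$, for $P \in \Mxi/W$. Hence $S/G = \coprod p^{-1}(P)/G_P$, where $p^{-1}(P) = V_P \cap V^{G\text{-sst}}$.

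We claim that this fiber is the $G_P$-semistable locus of $V_P$. It is contained in that locus by Hilbert-Mumford. Conversely, if $\alpha(P) \neq 0$, then $\fg_\alpha$ sends $V_P$ to another eigenspace of the self-adjoint operator $P+R$. So $\langle av, v\rangle = 0 = \xi(a)$ for $a \in \fg_\alpha$ and $v \in V_P$. This gives $\mu_{G_P}^{-1}(\xi) \subseteq \mu_G^{-1}(\xi)$, and the claim follows from Kempf-Ness.

Finally, $(P,1) \in \fg \oplus \C$ is the lift of the generator of $\Cs$ which kills $V_P$. It acts on the fibers of the induced bundle with weights $\lambda_j(P)+k_j$.
\end{proof}

\section{A direct proof of Jeffrey-Kirwan localization.}\label{sectionJK}

\subsection{The residue as a degree.}
Let $\fA \subseteq \cW$ be \emph{projective}, meaning that some linear function $\ell$ on $\tR^\vee$ is positive on $\fA$. Consider the complete flags $F_1 \subset \dots \subset F_r = \tR^\vee$ whose members are spanned by elements of $\fA$, and set $\kappa_j := \sum_{w \in \fA \cap F_j} w$. Such a flag is \emph{stable} if $\kappa = (\kappa_1, \dots, \kappa_r)$ is a basis and $\tilde\xi$ is interior to $\cone(\kappa)$.

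\begin{definition}\label{defJK}
Let $f$ be a holomorphic germ at $0 \in \ft$ divided by a product of elements of $\fA$. Its \emph{Jeffrey-Kirwan residue} is
\[
\JK^\fA(f, \tilde\xi) := \sum_{F \text{ stable}} \frac{1}{|\det \kappa|}\, \Res_{\kappa_r = 0} \cdots \Res_{\kappa_1 = 0} f.
\]
The residue at $a \in \ft$ is $\JK^\fA_a(f, \tilde\xi) := \JK^\fA(f(a + \cdot), \tilde\xi)$. We often omit $\tilde\xi$.
\end{definition}

The iterated residue is the integral of $(2\pi i)^{-r} f\, d\kappa_1 \cdots d\kappa_r$ over a torus $|\kappa_j| = \epsilon_j$ with $\epsilon_1 \ll \dots \ll \epsilon_r \ll 1$. A change of variables gives
\begin{equation}\label{scaling}
\JK^\fA(f(t\,\cdot)) = t^{-r}\,\JK^\fA(f) \qquad \text{for } t \in \Cs.
\end{equation}

\begin{lem}\label{flagLemma}
Let $w_1, \dots, w_n \in \fA$.
\begin{enumerate}
\item If they do not span $\ft^\vee$, then $\JK^\fA(h/(w_1\cdots w_n)) = 0$ for every holomorphic germ $h$.
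\item If they form a basis $w$, then $\JK^\fA(1/(w_1 \cdots w_r))$ equals $1/|\det w|$ when $\xi \in \cone(w)$, and vanishes otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Given a stable flag, say that a linear form has \emph{level} $j$ if it lies in $F_j \setminus F_{j-1}$, where $F_0 = 0$. Suppose that no $w_k$ has level $j$. The forms of lower level do not involve $\kappa_j$. Those of higher level do not vanish for $|\kappa_j| \leq \epsilon_j$, when the other variables lie on their circles. So the integral in $\kappa_j$ is zero by Cauchy's theorem. Forms of all $r$ levels span $\ft^\vee$, and (1) follows.

In (2), the same remark leaves only the flags $F^\pi_j = \mathrm{span}(w_{\pi(1)}, \dots, w_{\pi(j)})$, for permutations $\pi$. If $F^\pi$ is stable, write $w_{\pi(j)} \equiv c_j \kappa_j$ modulo $F^\pi_{j-1}$ and put $c_\pi := c_1 \cdots c_r$. The iterated residue is $1/c_\pi$ and $|\det w| = |c_\pi \det \kappa|$. Therefore
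\begin{equation}\label{signedCount}
|\det w| \cdot \JK^\fA\left(\frac{1}{w_1\cdots w_r}\right) = \sum_{\pi \,:\, F^\pi \text{ stable}} \mathrm{sign}(c_\pi).
\end{equation}

For nonempty $S \subseteq \{1, \dots, r\}$ let $w_S := \sum_{k \in S} w_k$, and let $\kappa_S$ be the sum of all the elements of $\fA$ in $\mathrm{span}(w_k : k \in S)$. The barycentric subdivision of $C := \cone(w)$ consists of the cones $C_\pi$ generated by $w_{\{\pi(1), \dots, \pi(j)\}}$, $1 \leq j \leq r$. Define
\[
\Phi : C \to \tR^\vee, \qquad \Phi(w_S) = \kappa_S, \qquad \Phi \text{ linear on each } C_\pi.
\]
By sum-regularity, $\tilde\xi$ lies neither in the image of a proper face of a cone $C_\pi$, nor in the image of a cone $C_\pi$ on which $\Phi$ is singular. So $\tilde\xi$ is a regular value. It has one preimage in $C_\pi$ if $F^\pi$ is stable, with Jacobian $1/c_\pi$, and none otherwise. Thus (\ref{signedCount}) is the degree of $\Phi$ at $\tilde\xi$.

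Now let $\Phi_t := (1-t)\Phi + t\,\mathrm{id}$ for $t \in [0,1]$. Since $\ell(\kappa_S) \geq \ell(w_S)$, we have $\ell \circ \Phi_t \geq \ell$ on $C$, so this homotopy is proper. It sends a facet of $C$, spanning a hyperplane $L$, into $\cone(\fA \cap L)$, which does not contain the regular vector $\tilde\xi$. The degree is therefore that of the identity: it is $1$ if $\tilde\xi \in C$ and $0$ otherwise. As $[\xi, \tilde\xi]$ does not meet $\partial C$, this proves (2).
\end{proof}

\subsection{Quotients by a torus.}
Let $J$ be a set of indices with $\rho_j \in \fA$ for all $j \in J$, and put $\cB_J := (\bigoplus_{j \in J} V_j)\git T$. This orbifold is compact, because $\ell \circ \mu_T$ is a positive definite quadratic form.

\begin{pro}\label{abelian}
For every holomorphic germ $h$ at $0 \in \ft$,
\[
\int_{\cB_J} h = \JK^\fA\left(\frac{h}{\prod_{j \in J}\rho_j}\right).
\]
\end{pro}

\begin{proof}
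We use induction on $|J|$, keeping $\fA$ fixed. If the $\rho_j$ do not span $\ft^\vee$, then $\cB_J$ is empty and lemma \ref{flagLemma}(1) applies. Otherwise $h = h(0) + \sum_{j \in J}\rho_j h_j$ for suitable germs $h_j$. The coordinate $v_j$ is a transverse section of a line bundle of class $\rho_j$, and it cuts out $\cB_{J\setminus\{j\}}$. So the formula holds for $\rho_j h_j$ by induction.

There remains $h = 1$. If $|J| > r$, the left side vanishes by dimension and the right side by (\ref{scaling}). If $|J| = r$, then $\cB_J$ is a point with $|\det(\rho_j)_{j\in J}|$ automorphisms when $\xi \in \cone(\rho_j)_{j \in J}$, and it is empty otherwise. This agrees with lemma \ref{flagLemma}(2).
\end{proof}

\subsection{Quotients by a reductive group.}
To pass from $T$ to $G_P$ we reproduce the argument of \cite{Martin}.

\begin{pro}\label{nonabelian}
Let $P \in \Mxi$ be such that $\cW_P$ is projective. For every $W_P$-invariant holomorphic germ $h$ at $0 \in \ft$,
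\[
\int_{\cA_P} h = \frac{1}{|W_P|}\, \JK^{\cW_P}\left(h\,\frac{\prod_{\alpha \in \fR_P}\alpha}{\prod_{i \in I_P}\rho_i}\right).
\]
\end{pro}

\begin{proof}
Write $\mu = \mu_{G_P}$ and $\cB = \cB_{I_P}$, and split $\fp := \fp_{G_P} = \tR \oplus \fm$ as a $T_c$-module. Orient the even-dimensional spaces $\fm$ and $i\fm$ so that $\fm \oplus i\fm = \fg_P/\ft$ has its complex orientation. The induced real bundles on $\cB$ then satisfy $e(\fm)e(i\fm) = \prod_{\alpha \in \fR_P}\alpha$.

Consider $Y := \mu^{-1}(\xi)/T_c \subseteq \cB$. Identifying $\fm$ with $\fm^\vee$ by an invariant inner product, $Y$ is the zero locus of the section of $\fm$ given by the $\fm$-component of $\mu$. It also has a projection $\pi : Y \to \cA_P$, whose fiber $(K \cap G_P)/T_c$ has Euler number $|W_P|$.

At $v \in \mu^{-1}(\xi)$ we have $V_P = (\fg_P v)^\perp \oplus i\fp v \oplus \fp v$ and $d\mu_v(v')(a) = 2\,\mathrm{Re}\langle av, v'\rangle$. This differential kills the first summand. It kills the second because $\xi$ is $K$-invariant, and on the third it is a positive definite form. Dividing by $\ft v$, we get an isomorphism of oriented bundles
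\[
T_\cB|_Y \simeq \pi^\ast T_{\cA_P} \oplus i\fm \oplus \fm,
\]
in which $i\fm$ is tangent to the fibers of $\pi$ and $\fm$ is normal to $Y$. By positivity, the section cutting out $Y$ is transverse and its normal derivative preserves orientation. Hence
\[
\int_\cB h \prod_{\alpha \in \fR_P}\alpha = \int_Y h\, e(i\fm) = |W_P| \int_{\cA_P} h,
\]
and proposition \ref{abelian} evaluates the left side.
\end{proof}

\section{The three invariants.}\label{sectionVir}

\subsection{A single integral.}
The scheme or stack $X = \mathrm{Crit}(\varphi)$ is the zero locus of the invariant section $d\varphi$ of $E := \Omega_\cA \otimes \fs^d$. Its virtual tangent bundle is $T^\vir = (T_\cA - E)|_X$. On $X^\Cs = X \cap \cA^\Cs$, the fixed part of the obstruction theory defines a virtual class, and the moving part of $T^\vir$ is the virtual normal bundle $\cN^\vir$ \cite{GP}. Put $K^\vir := \det(T^\vir)^\vee$.

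\begin{definition}[\cite{Ontani}]
The virtual invariants of $X$ are
\begin{align*}
\DT &:= \int_{[X^\Cs]^\vir} \frac{1}{e(\cN^\vir)},\\
\Ell(q,y) &:= \chi^\vir\left(X^\Cs, \frac{\sqrt{K^\vir} \otimes \bigotimes_{n \geq 1}\mathrm{Sym}_{q^n}\big(T^\vir + (T^\vir)^\vee\big)}{\Lambda_{-1}(\cN^\vir)^\vee}\right)
\end{align*}
and $\chi_y := \Ell(0,y)$. Here $\mathrm{Sym}_t = \sum_k t^k\,\mathrm{Sym}^k$ and $\Lambda_t = \sum_k t^k \Lambda^k$.
\end{definition}

We need two standard facts. First, if $Y$ is the zero locus of a section of a bundle $E_0$ on a smooth space, then the pushforward of $[Y]^\vir$ to that space is dual to $e(E_0)$, see \cite[Section 6]{BF} and \cite[Proposition 14.1]{Fulton}. Second, for a proper scheme $Y$ with a perfect obstruction theory and for $B \in K^0(Y)$, virtual Riemann-Roch \cite{FG} says that
\begin{equation}\label{HRR}
\chi^\vir(Y, B) = \int_{[Y]^\vir} \mathrm{ch}(B)\,\mathrm{td}(T_Y^\vir).
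\end{equation}
When there are nontrivial stabilizers, we take (\ref{HRR}) as the meaning of $\chi^\vir$, see remark \ref{reading}.

To $\DT$, $\chi_y$ and $\Ell$ we attach, in this order, the functions
\[
\psi(x) = x, \qquad \psi(x) = 2\sinh\frac{x}{2}, \qquad \psi(x) = 2\sinh\frac{x}{2}\,\prod_{n\geq 1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.
\]
In each case $Q(x) := x/\psi(x)$ satisfies $Q(0) = 1$. We apply $\psi$ and $Q$ to a bundle by taking the product over its equivariant Chern roots, and to a difference of bundles by taking the quotient. We treat $s$ as a nonzero complex number. In the last two cases we take it small, so that $\psi(ks) \neq 0$ for the finitely many nonzero weights $k$ which occur. This suffices, since the identities to be proved are between meromorphic functions of $s$.

\begin{lem}\label{oneIntegral}
Assume that $\cF := \cA^\Cs$ is proper, and let $\cN$ be its normal bundle. Each of the three invariants equals
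\[
I_\psi := \int_\cF \frac{Q(T_\cF)}{\psi(\cN)}\,\psi(E).
\]
\end{lem}

\begin{proof}
Apply (\ref{HRR}) to $\Ell$. A moving Chern root $x$ of $T^\vir$ contributes the factor
\[
\frac{e^{-x/2}}{1-e^{-x}}\prod_{n \geq 1}\frac{1}{(1-q^ne^x)(1-q^ne^{-x})} = \frac{1}{\psi(x)}\prod_{n\geq 1}\frac{1}{(1-q^n)^2},
\]
and a fixed one contributes $x$ times this factor. The constants cancel because $T^\vir$ has rank zero. So $\Ell$ equals
\[
\int_{[X^\Cs]^\vir} \frac{Q(T_\cF - E^f)}{\psi(\cN - E^m)}.
\]
The same expression gives $\chi_y$, by setting $q = 0$, and $\DT$, by definition. Now $X^\Cs$, with its obstruction theory, is the zero locus of the section $d\varphi|_\cF$ of $E^f$. Pushing forward to $\cF$ inserts $e(E^f)$, and $e(E^f)/Q(E^f) = \psi(E^f)$.
\end{proof}

\subsection{Statement of the theorem.}\label{statement}
The meromorphic functions on $\ft$ introduced in \cite{Ontani} are
\begin{align}\label{functions}
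\begin{split}
Z_s &= \frac{1}{(ds)^r}\prod_{\alpha \in \fR}\frac{\alpha}{ds+\alpha}\prod_i \frac{(d-R_i)s-\rho_i}{R_is+\rho_i},\\
Z_\hbar &= \left(\frac{\pi\hbar}{\sin(\pi\hbar d)}\right)^r\prod_{\alpha \in \fR}\frac{\sin(\pi\hbar\alpha)}{\sin(\pi\hbar(d+\alpha))}\prod_i\frac{\sin(\pi\hbar(d-f_i))}{\sin(\pi\hbar f_i)},\\
Z_{\tau,\hbar} &= \left(\frac{2\pi\hbar\,\eta(\tau)^3}{\theta(\tau|\hbar d)}\right)^r\prod_{\alpha \in \fR}\frac{\theta(\tau|\hbar\alpha)}{\theta(\tau|\hbar(d+\alpha))}\prod_i\frac{\theta(\tau|\hbar(d-f_i))}{\theta(\tau|\hbar f_i)}.
\end{split}
\end{align}

\begin{theorem}[Ontani]\label{mainTheorem}
With the data of section \ref{sectionData}, assume that $\cA^\Cs$ is proper and that
\begin{equation}\label{rootCondition}
d + \alpha(P) \neq 0 \qquad \text{for all } P \in \Mxi \text{ and } \alpha \in \fR.
\end{equation}
Then the following identities hold whenever their right sides are defined, that is, whenever the sets $\cW_P$ are projective:
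\begin{align*}
\DT &= \frac{1}{|W|} \sum_{P \in \Mxi} \JK_{sP}^{\cW_P}(Z_s, \tilde\xi) \qquad \text{for all } s \in \Cs,\\
\chi_{e^{2\pi i \hbar}} &= \frac{1}{|W|} \sum_{P \in \Mxi} \JK_{P}^{\cW_P}(Z_\hbar, \tilde\xi),\\
\Ell(e^{2\pi i \tau}, e^{2\pi i \hbar}) &= \frac{1}{|W|} \sum_{P \in \Mxi} \JK_{P}^{\cW_P}(Z_{\tau,\hbar}, \tilde\xi).
\end{align*}
\end{theorem}

\begin{rem}\label{reading}
We have spelled out three points which are implicit in \cite{Ontani}.
\begin{itemize}
\item The pole of $Z_s$ labelled by $P$ is located at $sP$. The statement in \cite{Ontani} carries the subscript $P$, and its proof takes the residue at $sP$.
\item There, as here, the residue is defined only for projective sets. The sum over flags can give a wrong answer for other sets (section \ref{exampleNonprojective}). Proposition \ref{general} supplies a formula for that case.
\item For orbifolds, the proof in \cite{Ontani} evaluates $\chi^\vir$ by (\ref{HRR}). With the Euler characteristic of sheaf cohomology in its place, the last two identities can fail (section \ref{exampleOrbifold}). For free actions the two notions agree.
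\end{itemize}
\end{rem}

\subsection{Proof of the theorem.}\label{proof}
Fix $P \in \Mxi$. On $\cA$ we have the exact sequence of induced bundles $0 \to \fg \to V \to T_\cA \to 0$. By proposition \ref{fixedLocus}, the Chern roots of $V$ on $\cA_P$ are $x_i := \rho_i + f_i(P)s$. Those of $\fg$ are $z_\alpha := \alpha + \alpha(P)s$, together with $r$ zeros. The fixed parts are $V_P$ and $\fg_P$. Using $z_{-\alpha} = -z_\alpha$, we find on $\cA_P$
\[
\frac{Q(T_\cF)}{\psi(\cN)} = \frac{\prod_{i \in I_P}\rho_i}{\prod_{\alpha \in \fR_P}\alpha}\cdot\frac{\prod_{\alpha \in \fR}\psi(z_\alpha)}{\prod_i\psi(x_i)}, \qquad
\psi(E) = \frac{\prod_i\psi(ds-x_i)}{\psi(ds)^r\prod_{\alpha \in \fR}\psi(ds+z_\alpha)}.
\]
Both right sides are $W_P$-invariant holomorphic germs at $0 \in \ft$. In the first the vanishing factors cancel in pairs, and in the second the denominator is a unit by (\ref{rootCondition}) and $d \neq 0$. Apply proposition \ref{nonabelian} to their product. The first fraction cancels, and we obtain
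\[
\int_{\cA_P}\frac{Q(T_\cF)}{\psi(\cN)}\,\psi(E) = \frac{1}{|W_P|}\,\JK^{\cW_P}_{sP}(Z_\psi),
\]
where
\[
Z_\psi := \frac{1}{\psi(ds)^r}\prod_{\alpha \in \fR}\frac{\psi(\alpha)}{\psi(ds+\alpha)}\prod_i\frac{\psi((d-R_i)s-\rho_i)}{\psi(R_is+\rho_i)}.
\]
As $P$ runs over $\Mxi$, each piece of $\cA^\Cs$ is met $|W|/|W_P|$ times. Therefore
\begin{equation}\label{master}
I_\psi = \frac{1}{|W|}\sum_{P \in \Mxi}\JK^{\cW_P}_{sP}(Z_\psi) = \frac{1}{|W|}\sum_{P \in \Mxi}\JK^{\cW_P}_{P}\big(s^rZ_\psi(s\,\cdot)\big),
\end{equation}
where the second equality is (\ref{scaling}).

For $\psi(x) = x$ we have $Z_\psi = Z_s$. For the other two functions, $\psi(2\pi i z)$ equals $2i\sin(\pi z)$ and $i\theta(\tau|z)/\eta(\tau)^3$. With $s = 2\pi i\hbar$, the function $s^rZ_\psi(s\,\cdot)$ is then $Z_\hbar$ and $Z_{\tau,\hbar}$ respectively. Lemma \ref{oneIntegral} completes the proof. \qed

\section{Examples and an extension.}\label{sectionExamples}

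\subsection{Example: a weighted projective line.}\label{exampleOrbifold}
Take $\cA = \mathbb{P}(1,2)$, $R = 0$, $\varphi = 0$ and $d = 1$. Computed by sheaf cohomology, $\chi_y$ would be
\[
\chi\big(\cA,\, y^{1/2}\Omega_\cA - y^{-1/2}\mathcal{O}_\cA\big) = -(y^{1/2}+y^{-1/2}).
\]
The residue and the integral (\ref{HRR}) both equal
\[
\Res_{u=0}\frac{\psi(s-u)\psi(s-2u)}{\psi(s)\psi(u)\psi(2u)} = -\frac{3}{2}\psi'(s) = -\frac{3}{4}(y^{1/2}+y^{-1/2}).
\]

\subsection{Example: a point with nonprojective weights.}\label{exampleNonprojective}
Let $G = SL_3\times\Cs$ act on $3\times 3$ matrices by $(g,t)\cdot M = gM\,\mathrm{diag}(t^{-1},t,t)$. Let $\xi$ be the character $t$, and take $R = 0$, $\varphi = 0$, $d = 1$. Then $\cW$ consists of the six vectors $a_j \pm \xi$, where $a_1, a_2, a_3$ are the weights of $SL_3$ on $\C^3$. Any two of the $a_j$ are independent, so $\xi$ is regular.

The semistable locus is $\{\det M \neq 0\}$, which is a single free orbit. So $\cA$ is a point and $\DT = 1$. Moreover $\Mxi = \{0\}$ and (\ref{rootCondition}) holds. However, the six elements of $\cW_0 = \cW$ add up to zero, so this set is not projective. Every flag has $\kappa_3 = 0$, and the sum in definition \ref{defJK} would be empty.

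\subsection{The formula for an arbitrary proper fixed locus.}
Perturbing the charges, as is customary in physics \cite{BEHT2}, removes the need for projectivity and for condition (\ref{rootCondition}).

\begin{pro}\label{general}
Assume only that $\cA^\Cs$ is proper. Let $\Sigma(\varepsilon,\delta)$ be the right side of (\ref{master}), formed with $R_i+\varepsilon$ and $\delta$ in place of $R_i$ and $d$. It is defined for small rational $\varepsilon \neq 0$ and generic $\delta \in \C$. It extends holomorphically to a neighbourhood of $(0,d)$, and its value at that point is the invariant $I_\psi$ of $X$.
\end{pro}

\begin{proof}
Given a set of indices $J$, the values of $\varepsilon$ for which the functions $f_j+\varepsilon$, $j \in J$, have a common zero form an affine subspace of $\C$. So if $\varepsilon \neq 0$ is small and $P$ is a stable isolated intersection for $R+\varepsilon$, then the $f_j$ with $j \in I_P$ have a common zero $P_0$. This point is rational, and
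\[
\rho_j\big((P_0-P)/\varepsilon\big) = 1 \qquad \text{for all } j \in I_P.
\]
Hence $\cW_P$ is projective. Furthermore, every $v \in V_P$ satisfies $Rv \in \ft v$ and $v \in \ft v$.

The proofs of proposition \ref{fixedLocus} and of (\ref{master}) work unchanged for rational charges and generic complex degree. By the first of these and the previous paragraph, the fixed locus $\cF'$ of $R+\varepsilon$ is the locus in $\cF = \cA^\Cs$ fixed by the scalar action of $\Cs$ on $V$. By the second,
\[
\Sigma(\varepsilon,\delta) = \int_{\cF'}\frac{Q(T_{\cF'})\,\psi(\Omega_\cA\otimes\fs^\delta)}{\psi(\cN_{\cF'/\cA})} = \int_{\cF'}\frac{\gamma}{e(\cN_{\cF'/\cF})},
\qquad \gamma := \frac{Q(T_\cF)\,\psi(\Omega_\cA\otimes\fs^\delta)}{\psi(\cN)}.
\]
Here the scalar action has equivariant parameter $\varepsilon s$, and $\fs^\delta$ adds $\delta s$ to each Chern root. This expression is a power of $\varepsilon^{-1}$ times a function holomorphic near $(0,d)$.

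On the compact orbifold $\cF$, the localization formula \cite{AB, Meinrenken} states that $\int_{\cF'}\gamma/e(\cN_{\cF'/\cF}) = \int_\cF\gamma$. The right side is a power series in $\varepsilon$, so there is no pole. Its constant term at $\delta = d$ is $I_\psi$.
\end{proof}

\end{document}
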